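\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=0.9in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\kk}{\Bbbk}
\newcommand{\dd}{\mathbf d}
\newcommand{\U}{\mathcal U}
\newcommand{\Ugl}{\mathcal U^{\mathrm{gl}}}
\newcommand{\Ur}{\mathscr U^{\mathrm{rtt}}}
\newcommand{\Us}{\mathscr U^{\mathrm{rtt,sl}}}
\newcommand{\sE}{\mathsf E}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\title{Shifted RTT realizations of quantum affine superalgebras by specialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Ding--Frenkel isomorphism for antidominantly shifted quantum affine superalgebras of type A with the standard parity sequence, a theorem of Hu--Li--Luo and of Leung--Tsymbaliuk. The inverse map is constructed directly. We apply a one-parameter shift homomorphism to the zero-shift RTT matrices, observe that the result is polynomial in the parameter, and set the parameter to zero. The argument needs no shifted PBW basis, coproduct, or integral form.

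We then write the RTT coproduct on the currents in a form that does not depend on the shifts. This yields the coassociative two-sided coproducts for antidominant shifts and their extension to arbitrary one-sided shifts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Ding and Frenkel \cite{DF} used the Gauss decomposition to identify the RTT and Drinfeld presentations of the quantum affine algebra of $\mathfrak{gl}_n$. For $\mathfrak{gl}_{m|n}$, the relations among the Gauss currents were studied in \cite{Zyz,Zh16}, and the isomorphism was proved in \cite{XLZ}.

Shifted quantum affine algebras originate in \cite{FT}. Frassek, Pestun and Tsymbaliuk \cite{FPT} defined RTT algebras for antidominant shifts and reduced the shifted isomorphism to a conjecture on difference-operator representations. Two unconditional proofs have appeared recently, both in the super setting. Hu, Li and Luo \cite{HLL} treat the standard parity sequence. They prove a shifted triangular decomposition, deduce a PBW--Drinfeld basis from \cite{Tsy}, and separate its elements by extremal coefficients of a threefold RTT coproduct, using the zero-shift isomorphism in the outer factors. Leung and Tsymbaliuk \cite{LT} treat all parity sequences. They combine RTT coproducts with integral forms, their PBW--Drinfeld bases, and the specialization $q=1$.

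In both proofs injectivity is obtained with the help of a basis. We show that the inverse homomorphism can be written down instead.

\subsection{Main results}

Let $m,n\ge1$, and use the standard parity sequence. The notation is explained in Section~\ref{sec:def}.

\medskip\noindent
\textbf{Theorem A (shifted Ding--Frenkel isomorphisms).}
Let $\mu_+,\mu_-$ be antidominant, with lifts $\dd=(\dd^+,\dd^-)$. The Gauss currents define isomorphisms
\[
\Ugl_\dd\xrightarrow{\ \sim\ }\Ur_\dd,\qquad
\U^{\mu_+,\mu_-}\xrightarrow{\ \sim\ }\Us_\dd ,
\]
and $\Us_\dd$ is the subalgebra of $\Ur_\dd$ fixed by all scalar rescalings of the RTT matrices; see Theorems~\ref{thm:gl} and~\ref{thm:sl}.

\medskip\noindent
\textbf{Theorem B (two-sided antidominant coproducts).}
For antidominant shifts, matrix multiplication induces a coassociative family of homomorphisms
\[
\U^{\mu_{1,+}+\mu_{2,+},\,\mu_{1,-}+\mu_{2,-}}\longrightarrow
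\U^{\mu_{1,+},\mu_{1,-}}\otimes\U^{\mu_{2,+},\mu_{2,-}},
\]
independent of the lifts; see Theorem~\ref{thm:cop}.

\medskip\noindent
\textbf{Theorem C (arbitrary one-sided shifts).}
The shift homomorphisms are injective. The one-sided coproducts extend uniquely to arbitrary shifts, compatibly with the shift homomorphisms, and are coassociative whenever the middle shift is antidominant; see Proposition~\ref{prop:inj} and Theorem~\ref{thm:all}.

\medskip
Theorems A and B together are \cite[Theorem~G]{HLL}, stated there for $m,n>1$ and $m\ne n$. Theorem C recovers Theorem~E of that paper and the existence, uniqueness and coassociativity assertions of its Theorem~F. We do not use or reprove its finite presentation, its formulas on finitely many generators, or its formal Drinfeld coproduct.

\subsection{Proof strategy and organization}

The zero-shift RTT matrices are polynomial in the root currents and diagonal currents: they involve no inverse of a leading Cartan coefficient. In an antidominantly shifted algebra, one can multiply the currents by Laurent polynomials, depending on a parameter $\lambda$ and equal to $1$ at $\lambda=0$, so that they satisfy the zero-shift relations. Only the inverses of the leading coefficients have poles at $\lambda=0$. The RTT matrices can therefore be specialized there, and this gives the inverse map.

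Shift homomorphisms come from \cite{FKPRW,FT}, and a version with a parameter is in \cite{Her}. The closest precedent for our argument is in \cite{FPT}, where shifted Lax matrices over difference operators are obtained as normalized limits of unshifted ones. We take the limit in the shifted algebra itself, so no faithful representation is required. Avoiding inverses of Cartan elements in order to pass to a limit is also the idea behind the asymptotic algebra of \cite{HJ}.

Theorems A and B rely on one outside result, the zero-shift isomorphism, which is also an input of \cite{HLL}. Theorem C uses in addition the unshifted triangular decomposition of \cite{Zh14}. Section~\ref{sec:def} contains the definitions, Section~\ref{sec:df} proves Theorem A, and Section~\ref{sec:cop} proves Theorems B and C. That the Gauss currents satisfy the current relations is a calculation of standard type, obtained in \cite{HLL} by inspecting the zero-shift case. We carry it out in Appendix~\ref{app}.

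\section{Shifted quantum affine superalgebras}\label{sec:def}

We recall the algebras of \cite{HLL} and state the zero-shift theorem.

\subsection{Cartan data}

Put $\kk=\mathbb C(q)$, $M=m+n$, $I=\{1,\dots,M-1\}$ and $J=\{1,\dots,M\}$. For $a\in J$ let $s_a=(-1)^{|a|}$ be $1$ if $a\le m$ and $-1$ otherwise. Set
\begin{gather*}
|ab|=|a|+|b|,\qquad q_a=q^{s_a},\qquad \xi=q-q^{-1},\qquad \xi_a=s_a\xi,\qquad \tau_i=q_1\cdots q_i,\\
A_{ij}=(s_i+s_{i+1})\delta_{ij}-s_i\delta_{i,j+1}-s_{i+1}\delta_{i+1,j}.
\end{gather*}
Tensor products are graded, $[x,y]_c=xy-(-1)^{|x||y|}c\,yx$, $[x,y]=[x,y]_1$, and $\delta(z)=\sum_{r\in\mathbb Z}z^r$. A shift is an element $\mu\in\Lambda=\mathbb Z^I$ with coordinates $\alpha_i(\mu)$. It is antidominant, written $\mu\in\Lambda^-$, if all coordinates are nonpositive.

For a sign $\ep$, an \emph{$\ep$-series of order $d$} is a series $z^{\ep d}(\kappa+\kappa'z^{-\ep}+\kappa''z^{-2\ep}+\cdots)$ with even coefficients and invertible \emph{leading coefficient} $\kappa$. When such a series occurs among the generators of an algebra, $\kappa^{-1}$ is included as a generator.

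\subsection{Current presentations}

\begin{definition}
For $\mu_\pm\in\Lambda$, the superalgebra $\U^{\mu_+,\mu_-}$ is generated by the coefficients of currents $x_i^\pm(z)=\sum_{r\in\mathbb Z}x^\pm_{i,r}z^{-r}$, odd exactly when $i=m$, and of $\ep$-series $\phi_i^\ep(z)$ of order $\alpha_i(\mu_\ep)$, where $i\in I$. The coefficients of the $\phi_i^\ep$ commute, and
\begin{gather}
(z-q^{\pm A_{ij}}w)\phi_i^\ep(z)x_j^\pm(w)=(q^{\pm A_{ij}}z-w)x_j^\pm(w)\phi_i^\ep(z),\label{r:phi}\\
[x_i^+(z),x_j^-(w)]=\delta_{ij}\xi_i^{-1}\delta(z/w)\bigl(\phi_i^+(z)-\phi_i^-(z)\bigr),\label{r:mix}\\
(z-q^{\pm A_{ij}}w)x_i^\pm(z)x_j^\pm(w)=(q^{\pm A_{ij}}z-w)x_j^\pm(w)x_i^\pm(z)\quad(A_{ij}\ne0),\label{r:quad}\\
[x_i^\pm(z),x_j^\pm(w)]=0\quad(A_{ij}=0),\label{r:zero}\\
\operatorname{Sym}_{z_1,z_2}[x_i^\pm(z_1),[x_i^\pm(z_2),x_j^\pm(w)]_q]_{q^{-1}}=0\quad(i\ne m,\ |i-j|=1),\label{r:S3}\\
\operatorname{Sym}_{z_1,z_2}[x_m^\pm(z_1),[x_{m+1}^\pm(y),[x_m^\pm(z_2),x_{m-1}^\pm(w)]_q]_{q^{-1}}]=0\quad(m,n>1).\label{r:S4}
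\end{gather}
\end{definition}

Let $N^\pm$ be the superalgebra with generators $x^\pm_{i,r}$ and relations \eqref{r:quad}--\eqref{r:S4}. It maps to every $\U^{\mu_+,\mu_-}$.

A pair $\dd=(\dd^+,\dd^-)$ in $\mathbb Z^J$ \emph{lifts} $(\mu_+,\mu_-)$ if $d^\ep_{i+1}-d^\ep_i=\alpha_i(\mu_\ep)$. We call $\dd$ antidominant if both sequences are weakly decreasing. For $a\in J$ and $i\in I$ put
\[
\gamma_{ii}=\frac{z-w}{q_iz-q_i^{-1}w},\qquad
\gamma_{i+1,i}=\frac{z-w}{q_{i+1}^{-1}z-q_{i+1}w},\qquad
\gamma_{ai}=1\ \text{ otherwise}.
\]

\begin{definition}
The superalgebra $\Ugl_\dd$ is generated by the coefficients of currents $X_i^\pm(z)=\sum_rX_{i,r}^\pm z^{-r}$, odd exactly when $i=m$, and of $\ep$-series $K_a^\ep(z)$ of order $d_a^\ep$. The coefficients of the $K_a^\ep$ commute,
\begin{equation}\label{r:K}
K_a^\ep(z)X_i^\pm(w)=\gamma_{ai}(z,w)^{\pm1}X_i^\pm(w)K_a^\ep(z)\quad\text{(expanded in $z^{-\ep}$)},
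\end{equation}
and \eqref{r:mix}--\eqref{r:S4} hold for
\begin{equation}\label{eq:j}
x_i^\pm(z)=\xi_i^{-1}X_i^\pm(\tau_iz),\qquad
\phi_i^\ep(z)=\Phi_i^\ep(\tau_iz),\qquad \Phi_i^\ep=K_{i+1}^\ep(K_i^\ep)^{-1}.
\end{equation}
\end{definition}

Write $K_a^\pm(z)=z^{\pm d_a^\pm}\kappa_a^\pm\exp\bigl(\sum_{r>0}H_{a,\pm r}z^{\mp r}\bigr)$. Taking logarithms shows that \eqref{r:K} is equivalent to two statements. First, conjugation by $\kappa_a^\ep$ multiplies $X_i^\pm$ by the constant term of $\gamma_{ai}^{\pm1}$. Second,
\begin{equation}\label{r:H}
[H_{a,r},X_i^\pm(w)]=\pm c_{a,i,r}\,w^rX_i^\pm(w)
\end{equation}
for scalars $c_{a,i,r}$ determined by $\gamma_{ai}$. They vanish unless $a\in\{i,i+1\}$, and $c_{i,i,r}=(q_i^{-2r}-1)/|r|\ne0$.

The following observation underlies all shift homomorphisms.

\begin{lemma}\label{lem:scale}
Relations \eqref{r:phi}--\eqref{r:S4} remain valid if $x_i^\pm(z)$ is multiplied by a Laurent polynomial $\pi_i^\pm(z)$ with even central coefficients and $\phi_i^\ep(z)$ by $\pi_i^+(z)\pi_i^-(z)$.
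\end{lemma}

\begin{proof}
Each relation is multiplied by a Laurent polynomial. For \eqref{r:S3} and \eqref{r:S4} this polynomial is symmetric in $z_1,z_2$. For \eqref{r:mix} use $\delta(z/w)\pi(w)=\delta(z/w)\pi(z)$.
\end{proof}

\subsection{RTT presentation and the zero-shift theorem}

Let $\sE_{ab}$, $a,b\in J$, be matrix units of parity $|ab|$. The Perk--Schultz matrix is
\[
R(z,w)=\sum_{a,c}\rho_{ac}\,\sE_{aa}\otimes\sE_{cc}+\xi\sum_{a,c}s_c\theta_{ca}\,\sE_{ac}\otimes\sE_{ca}.
\]
Here $\rho_{aa}=q_az-q_a^{-1}w$ and $\rho_{ac}=z-w$ for $a\ne c$, while $\theta_{ca}$ is $z$, $0$, $w$ for $c>a$, $c=a$, $c<a$, respectively.

\begin{definition}
An \emph{RTT pair of shift $\dd$} over a superalgebra consists of two even matrices $T^\ep(z)=F^\ep(z)G^\ep(z)E^\ep(z)$, $\ep=\pm$, where
\[
F^\ep=1+\sum_{a<b}f^\ep_{ba}\otimes\sE_{ba},\qquad
G^\ep=\sum_ag_a^\ep\otimes\sE_{aa},\qquad
E^\ep=1+\sum_{a<b}e^\ep_{ab}\otimes\sE_{ab}.
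\]
We require that $g_a^\ep$ be an $\ep$-series of order $d_a^\ep$, that $F^\ep,E^\ep$ be power series in $z^{-\ep}$, that $F^+$ and $E^-$ have constant term $1$, and that
\begin{equation}\label{r:RTT}
R(z,w)T_1^\ep(z)T_2^{\ep'}(w)=T_2^{\ep'}(w)T_1^\ep(z)R(z,w)\quad\text{for all }\ep,\ep'.
\end{equation}
The \emph{Gauss currents} of the pair are
\[
K_a^\ep=g_a^\ep,\qquad X_i^+=e^+_{i,i+1}-e^-_{i,i+1},\qquad X_i^-=f^+_{i+1,i}-f^-_{i+1,i}.
\]
The superalgebra $\Ur_\dd$ is generated by the Gauss coefficients of a universal such pair. Its subalgebra $\Us_\dd$ is generated by the currents $x_i^\pm,\phi_i^\ep$ of \eqref{eq:j}.
\end{definition}

We quote the zero-shift theorem at level zero, in the normalization recalled in \cite[Theorem~2.3]{HLL}.

\begin{theorem}[{\cite[Theorem~2.8]{XLZ}}]\label{thm:zero}
Impose the relations $\kappa_a^+\kappa_a^-=1$, $a\in J$, on both $\Ugl_{\mathbf0}$ and $\Ur_{\mathbf0}$. Sending each generating current to the Gauss current of the same name gives an isomorphism between the two quotients.
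\end{theorem}

\section{Shifted Ding--Frenkel isomorphisms}\label{sec:df}

Throughout this section $\dd$ is an antidominant lift of $(\mu_+,\mu_-)$. We treat the general-linear algebra first and then restrict.

\subsection{The general-linear isomorphism}

The easy direction is the following statement, proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:gauss}
Consider an RTT pair of shift $\dd$.
\begin{enumerate}
\item[(a)] Its Gauss currents satisfy the defining relations of $\Ugl_\dd$.
\item[(b)] Each coefficient of $E^\pm$ is a noncommutative polynomial over $\kk$ in the $X^+_{i,r}$, and each coefficient of $F^\pm$ is one in the $X^-_{i,r}$. These polynomials depend neither on the pair nor on $\dd$.
\end{enumerate}
\end{proposition}

Thus the Gauss currents define a surjection $\Gamma_\dd:\Ugl_\dd\to\Ur_\dd$. To invert it, we first remove the normalization from Theorem~\ref{thm:zero}.

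\begin{lemma}\label{lem:zero}
There is an RTT pair of shift $\mathbf0$ over $\Ugl_{\mathbf0}$ whose Gauss currents are the generating currents.
\end{lemma}

\begin{proof}
The elements $\kappa_a^+\kappa_a^-$ are central by \eqref{r:K}. Adjoin central square roots $y_a$ of them. The resulting algebra is free over $\Ugl_{\mathbf0}$, so it contains $\Ugl_{\mathbf0}$. The currents $y_a^{-1}K_a^\ep$, $X_i^+$, $y_iy_{i+1}^{-1}X_i^-$ satisfy the normalized relations. By Theorem~\ref{thm:zero} they are the Gauss currents of an RTT pair $FGE$.

Put $Y=\operatorname{diag}(y_1,\dots,y_M)$. Since $Y\otimes Y$ commutes with $R$, the matrices $YFGE=(YFY^{-1})(YG)E$ form an RTT pair. Its Gauss currents are $K_a^\ep$, $X_i^+$, $X_i^-$. By Proposition~\ref{prop:gauss}(b), all its coefficients lie in $\Ugl_{\mathbf0}$.
\end{proof}

We now come to the central argument.

\begin{theorem}\label{thm:gl}
The map $\Gamma_\dd:\Ugl_\dd\to\Ur_\dd$ is an isomorphism.
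\end{theorem}

\begin{proof}
Multiplying $T^\ep$ and all $K_a^\ep$ by $z^{-\ep d_1^\ep}$ does not affect the relations. So we may assume $d_1^\pm=0$, and then all $d_a^\pm\le0$. Let $\lambda$ be a central indeterminate, and put
\[
p_a(z)=(1+\lambda z)^{-d_a^+}(1+\lambda z^{-1})^{-d_a^-}.
\]
By antidominance, both $p_a$ and $p_{i+1}/p_i$ belong to $\kk[\lambda][z^{\pm1}]$. They equal $1$ at $\lambda=0$.

Over $\Ugl_\dd[\lambda^{\pm1}]$, the series $p_a(z)K_a^\ep(z)$ is an $\ep$-series of order $0$, with leading coefficient $\lambda^{-d_a^\ep}\kappa_a^\ep$. Relation \eqref{r:K} is unaffected by scalar factors. Hence, by Lemma~\ref{lem:scale}, there is a homomorphism
\[
\iota:\Ugl_{\mathbf0}\to\Ugl_\dd[\lambda^{\pm1}],\qquad
K_a^\ep\mapsto p_aK_a^\ep,\quad X_i^+\mapsto X_i^+,\quad X_i^-\mapsto\frac{p_{i+1}}{p_i}X_i^-.
\]

Apply $\iota$ to the RTT pair $F^\ep G^\ep E^\ep$ of Lemma~\ref{lem:zero}. The coefficients of $\iota(G^\ep)=\operatorname{diag}(p_aK_a^\ep)$ lie in $\Ugl_\dd[\lambda]$. So do those of $\iota(F^\ep)$ and $\iota(E^\ep)$, by Proposition~\ref{prop:gauss}(b). Each coefficient of \eqref{r:RTT} is a polynomial identity in finitely many of these elements, so it remains true at $\lambda=0$. Therefore the matrices
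\[
\iota(F^\ep)\big|_{\lambda=0}\cdot\operatorname{diag}(K_1^\ep,\dots,K_M^\ep)\cdot\iota(E^\ep)\big|_{\lambda=0}
\]
form an RTT pair of shift $\dd$ over $\Ugl_\dd$. Its Gauss currents are $K_a^\ep$ and $X_i^\pm$.

This pair defines a homomorphism $\Psi:\Ur_\dd\to\Ugl_\dd$ with $\Psi\Gamma_\dd=\id$. Since $\Gamma_\dd$ is surjective, it is an isomorphism.
\end{proof}

\subsection{The special-linear subalgebra}

Let $\mathscr G=\kk[[z^{-1}]]^\times\times\kk[[z]]^\times$. An element $(a^+,a^-)$ acts on $\Ur_\dd$ by $T^\ep(z)\mapsto a^\ep(z)T^\ep(z)$.

\begin{theorem}\label{thm:sl}
Formulas \eqref{eq:j} define an isomorphism $\U^{\mu_+,\mu_-}\to\Us_\dd$, and $\Us_\dd=(\Ur_\dd)^{\mathscr G}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:gl} we may work in $\Ugl_\dd$. Take $x_i^\pm$, $\phi_i^\ep$, $K_1^\ep$ as generators. One has
\[
\frac{\gamma_{i+1,j}}{\gamma_{ij}}(\tau_iz,\tau_jw)=\frac{q^{A_{ij}}z-w}{z-q^{A_{ij}}w}.
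\]
So, given \eqref{r:K} for $a=1$, the relations \eqref{r:K} for $a>1$ are equivalent to \eqref{r:phi}. Thus $\Ugl_\dd$ arises from $\U^{\mu_+,\mu_-}$ by adjoining commuting elements $(\kappa_1^+)^{\pm1}$, $(\kappa_1^-)^{\pm1}$, $H_{1,r}$ with a prescribed adjoint action.

This action consists of commuting automorphisms and derivations of $\U^{\mu_+,\mu_-}$. Indeed, $\kappa_1^\ep$ rescales $x_1^+$ and $x_1^-$ by inverse scalars and fixes the other currents. The derivation given by \eqref{r:H} kills the $\phi_i^\ep$ and multiplies each defining relation by a Laurent polynomial; for \eqref{r:mix} this uses $(z^r-w^r)\delta(z/w)=0$. Hence $\Ugl_\dd$ is a smash product, and multiplication gives a linear isomorphism
\[
\U^{\mu_+,\mu_-}\otimes\kk\bigl[(\kappa_1^+)^{\pm1},(\kappa_1^-)^{\pm1},H_{1,r}\ (r\ne0)\bigr]\xrightarrow{\ \sim\ }\Ugl_\dd .
\]
This proves the first assertion. The group $\mathscr G$ fixes the first tensor factor. It rescales $\kappa_1^+,\kappa_1^-$ and translates the $H_{1,r}$ by arbitrary independent scalars, so only the constants in the second factor are invariant.
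\end{proof}

\section{Non-completed coproducts}\label{sec:cop}

We express matrix multiplication in terms of the currents. The resulting formula does not involve the shifts, and it serves for both Theorem B and Theorem C.

\subsection{Two-sided antidominant shifts}

\begin{theorem}\label{thm:cop}
Let $\dd_1,\dd_2$ be antidominant lifts of $(\mu_{1,+},\mu_{1,-})$ and $(\mu_{2,+},\mu_{2,-})$. The rule $T^\ep\mapsto T^\ep_{(1)}T^\ep_{(2)}$ defines a coassociative family of homomorphisms $\Ur_{\dd_1+\dd_2}\to\Ur_{\dd_1}\otimes\Ur_{\dd_2}$. They restrict to homomorphisms
\[
\Delta:\U^{\mu_{1,+}+\mu_{2,+},\,\mu_{1,-}+\mu_{2,-}}\longrightarrow
\U^{\mu_{1,+},\mu_{1,-}}\otimes\U^{\mu_{2,+},\mu_{2,-}}
\]
of the form
\begin{equation}\label{eq:Delta}
\begin{aligned}
\Delta x_i^+(z)&=1\otimes x_i^+(z)+\textstyle\sum_\ep a_i^\ep(z)\,(1\otimes\phi_i^\ep(z)),\\
\Delta x_i^-(z)&=x_i^-(z)\otimes1+\textstyle\sum_\ep(\phi_i^\ep(z)\otimes1)\,b_i^\ep(z),\\
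\Delta\phi_i^\ep(z)&=(\phi_i^\ep(z)\otimes1)\,c_i^\ep(z)\,(1\otimes\phi_i^\ep(z)).
\end{aligned}
\end{equation}
Here $a_i^\ep,b_i^\ep,c_i^\ep\in(N^+\otimes N^-)[[z^{-\ep}]]$ are independent of the shifts and lifts, and $c_i^\ep$ has constant term $1$.
\end{theorem}

\begin{proof}
The entries of $T_{(1)}$ and $T_{(2)}$ supercommute, so their product satisfies \eqref{r:RTT}. We find its Gauss decomposition as in \cite{FPT,HLL}, fixing $\ep$ and omitting it.

By Proposition~\ref{prop:gauss}(b), $E_{(1)}F_{(2)}$ is the image of a matrix over $(N^+\otimes N^-)[[z^{-\ep}]]$ that is independent of the shifts. Its constant term is upper unitriangular for $\ep=+$ and lower unitriangular for $\ep=-$. So it has a Gauss decomposition $\bar F\bar G\bar E$ over this ring, in which $\bar G^\pm$, $\bar F^+$ and $\bar E^-$ have constant term $1$. Then
\begin{equation}\label{eq:product}
T_{(1)}T_{(2)}=\bigl(F_{(1)}G_{(1)}\bar FG_{(1)}^{-1}\bigr)\bigl(G_{(1)}\bar GG_{(2)}\bigr)\bigl(G_{(2)}^{-1}\bar EG_{(2)}E_{(2)}\bigr).
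\end{equation}
For $a<b$, the two conjugations multiply $\bar f_{ba}$ and $\bar e_{ab}$ by power series in $z^{-\ep}$ and by $z^{\ep(d_b^\ep-d_a^\ep)}$, with $\dd=\dd_1$ or $\dd_2$. The last factor is a nonnegative power of $z^{-\ep}$. Hence \eqref{eq:product} is an RTT pair of shift $\dd_1+\dd_2$. Coassociativity follows from associativity of matrix multiplication and uniqueness of the Gauss decomposition.

Write $K_a',\Phi_i'$ for the currents of the first factor and $K_a'',\Phi_i''$ for those of the second. From \eqref{eq:product},
\begin{align*}
e_{i,i+1}&\mapsto1\otimes e_{i,i+1}+\Ad(K_i'')^{-1}(\bar e_{i,i+1})\,\Phi_i'',\\
f_{i+1,i}&\mapsto f_{i+1,i}\otimes1+\Phi_i'\,\Ad(K_i')(\bar f_{i+1,i}),\\
\Phi_i&\mapsto\Phi_i'\,\Ad(K_i')\bigl(\bar g_{i+1}\Ad(\Phi_i'')(\bar g_i^{-1})\bigr)\,\Phi_i''.
\end{align*}
By \eqref{r:K}, these conjugations act on $(N^+\otimes N^-)[[z^{-\ep}]]$ by formulas independent of the shifts. Substituting into \eqref{eq:j} gives \eqref{eq:Delta}. In particular the special-linear subalgebras are preserved, and Theorem~\ref{thm:sl} identifies them with the current algebras.
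\end{proof}

\subsection{Injective shift homomorphisms}

From now on $\U^\mu=\U^{0,\mu}$. For $\nu\in\Lambda^-$ put $\pi_{\nu,i}(z)=(1-z^{-1})^{-\alpha_i(\nu)}$. By Lemma~\ref{lem:scale}, for $\mu\in\Lambda$ and $\nu,\nu'\in\Lambda^-$ there is a homomorphism
\[
\iota_{\mu,\nu,\nu'}:\U^\mu\to\U^{\mu+\nu+\nu'},\qquad
x_i^+\mapsto\pi_{\nu,i}x_i^+,\quad x_i^-\mapsto\pi_{\nu',i}x_i^-,\quad\phi_i^\ep\mapsto\pi_{\nu+\nu',i}\phi_i^\ep .
\]
Under composition the parameters $\nu,\nu'$ add.

Let $N^0_\mu$ be the commutative algebra freely generated by $+$-series $\phi_i^+$ of order $0$ and $-$-series $\phi_i^-$ of order $\alpha_i(\mu)$. Let $U_q$ and $\bar N^0$ be the quotients of $\U^{0,0}$ and $N^0_0$ in which the two leading coefficients at each node are mutually inverse. We use \cite[Theorem~3.3]{Zh14}: \emph{multiplication $N^-\otimes\bar N^0\otimes N^+\to U_q$ is bijective}. It is stated over $\mathbb C$ for $q$ not a root of unity, and holds over $\kk$ because the relations are defined over $\mathbb Q(q)$.

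The next proof adapts the treatment of shifted Yangians in \cite{FKPRW}.

\begin{proposition}\label{prop:inj}
For every $\mu\in\Lambda$, multiplication $N^-\otimes N^0_\mu\otimes N^+\to\U^\mu$ is bijective, and every $\iota_{\mu,\nu,\nu'}$ is injective.
\end{proposition}

\begin{proof}
Multiplication is surjective by \eqref{r:phi} and \eqref{r:mix}.

Suppose first that $\mu\in\Lambda^-$. Let $B\subset U_q[y_i^{\pm1}:i\in I]$ be generated by the coefficients of $x_i^+$, $y_ix_i^-$ and $y_i\phi_i^\pm$, without inverses. These currents satisfy \eqref{r:phi}--\eqref{r:S4}. The coefficients of the $y_i\phi_i^\pm$ are algebraically independent; call the polynomial ring they generate $C$. The quoted theorem gives $B=N^-\otimes C\otimes N^+$.

Let $W$ be spanned by the coefficients of $z^r$ in $y_i\phi_i^-(z)$, for $i\in I$ and $0\le r<-\alpha_i(\mu)$. Moving such a coefficient past a root mode by \eqref{r:phi} produces only coefficients with the same or smaller $r$. So $WN^\pm=N^\pm W$, the space $BW$ is a two-sided ideal, and
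\[
B/BW=N^-\otimes(C/CW)\otimes N^+ .
\]
In this quotient, the first surviving coefficient of each $y_i\phi_i^\ep$ commutes with every generator up to a power of $q$. It is not a zero divisor, because $C/CW$ is a domain. Inverting these elements makes $N^-\otimes N^0_\mu\otimes N^+$ an algebra in which the relations of $\U^\mu$ hold. Hence multiplication has a left inverse and is bijective.

Now let $\mu$ be arbitrary, and suppose $\mu+\nu+\nu'\in\Lambda^-$. The formulas for $\iota=\iota_{\mu,\nu,\nu'}$ define maps on the three tensor factors. The map $N^0_\mu\to N^0_{\mu+\nu+\nu'}$ is bijective, since $\pi_{\nu+\nu',i}$ is invertible in $\kk((z^{\mp1}))$. For the grading $\deg x^\pm_{i,r}=r$, the map on $N^\pm$ sends a homogeneous element to itself plus terms of lower degree, so it is injective. By the antidominant case, the composite
\[
N^-\otimes N^0_\mu\otimes N^+\twoheadrightarrow\U^\mu\xrightarrow{\ \iota\ }\U^{\mu+\nu+\nu'}
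\]
is injective. Therefore both arrows are injective. Finally, any shift homomorphism can be followed by one with antidominant target, so all of them are injective.
\end{proof}

\subsection{Extension to arbitrary shifts}

Extending a coproduct along shift homomorphisms is the method of \cite{FKPRW,FT}. Formula \eqref{eq:Delta} makes the required compatibility visible.

\begin{theorem}\label{thm:all}
For all $\mu_1,\mu_2\in\Lambda$, formula \eqref{eq:Delta} defines a homomorphism $\Delta_{\mu_1,\mu_2}:\U^{\mu_1+\mu_2}\to\U^{\mu_1}\otimes\U^{\mu_2}$. These maps form the unique extension of the antidominant family such that, for all $\nu_1,\nu_2\in\Lambda^-$,
\begin{equation}\label{eq:compat}
(\iota_{\mu_1,0,\nu_1}\otimes\iota_{\mu_2,\nu_2,0})\,\Delta_{\mu_1,\mu_2}
=\Delta_{\mu_1+\nu_1,\mu_2+\nu_2}\,\iota_{\mu_1+\mu_2,\nu_2,\nu_1}.
\end{equation}
If $\mu_2\in\Lambda^-$ and $\mu_1,\mu_3\in\Lambda$, then
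\[
(\Delta_{\mu_1,\mu_2}\otimes\id)\Delta_{\mu_1+\mu_2,\mu_3}=(\id\otimes\Delta_{\mu_2,\mu_3})\Delta_{\mu_1,\mu_2+\mu_3}.
\]
\end{theorem}

\begin{proof}
The right sides of \eqref{eq:Delta} make sense for all shifts, and the third is an $\ep$-series of the required order. The map $\iota_{\mu_1,0,\nu_1}\otimes\iota_{\mu_2,\nu_2,0}$ fixes $N^+\otimes N^-$. It therefore multiplies the three right sides by $\pi_{\nu_2,i}$, $\pi_{\nu_1,i}$ and $\pi_{\nu_1+\nu_2,i}$, respectively. This is \eqref{eq:compat} on the generating currents.

Choose $\nu_1,\nu_2$ so that $\mu_1+\nu_1$ and $\mu_2+\nu_2$ are antidominant. The right side of \eqref{eq:compat} is then a homomorphism by Theorem~\ref{thm:cop}. Since $\iota_{\mu_1,0,\nu_1}\otimes\iota_{\mu_2,\nu_2,0}$ is injective, the series \eqref{eq:Delta} satisfy the relations of $\U^{\mu_1+\mu_2}$. Thus $\Delta_{\mu_1,\mu_2}$ exists and \eqref{eq:compat} holds for all $\nu_1,\nu_2$. The same injectivity gives uniqueness.

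For the last identity, choose $\nu_1,\nu_3\in\Lambda^-$ with $\mu_1+\nu_1,\mu_3+\nu_3\in\Lambda^-$. Compose both sides with the injective map $\iota_{\mu_1,0,\nu_1}\otimes\id\otimes\iota_{\mu_3,\nu_3,0}$ and use \eqref{eq:compat} twice. This gives the two sides of the identity for the antidominant triple $(\mu_1+\nu_1,\mu_2,\mu_3+\nu_3)$, precomposed with $\iota_{\mu_1+\mu_2+\mu_3,\nu_3,\nu_1}$. They agree by Theorem~\ref{thm:cop}.
\end{proof}

\begin{remark}
By \eqref{eq:Delta}, the leading coefficients of the $\phi_i^\ep$ are group-like. Hence $\Delta_{0,0}$ descends to $U_q$, where it is by construction the usual RTT coproduct.
\end{remark}

\appendix

\section{Gauss-component calculations}\label{app}

This appendix proves Proposition~\ref{prop:gauss}. The reduction to corners follows \cite{DF,BK}, and the propagation of relations by Cartan modes follows \cite{Lev}.

Series in $z$ and in $w$ carry independent signs, which we omit when they are arbitrary. In the ring of Laurent series in $z^{-\ep},w^{-\ep'}$, no $\rho_{ac}$ is a zero divisor. Write $T=\sum t_{ab}\otimes\sE_{ab}$, and let $u_{ab}$ be the constant term of $e_{ab}^+$, so that $u_{i,i+1}=X^+_{i,0}$. The coefficient of $\sE_{ab}\otimes\sE_{cd}$ in \eqref{r:RTT} is
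\begin{multline}\label{a:RTT}
(-1)^{|ab||cd|}\rho_{ac}\,t_{ab}(z)t_{cd}(w)-\rho_{bd}\,t_{cd}(w)t_{ab}(z)\\
=\xi\sigma_{bcd}\bigl(\theta_{bd}\,t_{cb}(w)t_{ad}(z)-\theta_{ca}\,t_{cb}(z)t_{ad}(w)\bigr),
\end{multline}
where $\sigma_{bcd}$ is the value taken by at least two of $s_b,s_c,s_d$.

\subsection{Symmetry and corners}

The supertransposition $\sE_{ab}^{\mathrm{st}}=(-1)^{|a||b|+|b|}\sE_{ba}$ satisfies
\[
R_q(z^{-1},w^{-1})^{\mathrm{st}\otimes\mathrm{st}}=-(zw)^{-1}R_{q^{-1}}(z,w).
\]
So the matrices $T^{-\ep}(z^{-1})^{\mathrm{st}}$ form an RTT pair for $q^{-1}$ over the opposite superalgebra, of shift $(\dd^-,\dd^+)$. Up to signs, passing to this pair exchanges $X_i^+(z)$ with $X_i^-(z^{-1})$ and $K_a^+(z)$ with $K_a^-(z^{-1})$. It therefore suffices to treat $E$, the relations for $X^+$, and \eqref{r:mix} for $i\le j$.

Fix $i$, and put $\Pi=\sum_{a<i}\sE_{aa}$, $Q=1-\Pi$ and $S=(QFQ)(QGQ)(QEQ)$. Then $QT^{-1}Q=S^{-1}$, the inverse being taken in the corner. Invert the matrices in \eqref{r:RTT} and use that $R$ commutes with $Q_1Q_2$. This shows that $S$ is an RTT pair on the indices $i,\dots,M$.

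Next, $\Pi_1RQ_2=Q_2R\,\Pi_1=(z-w)\Pi_1Q_2$. Multiplying the identity $T_2(w)^{-1}RT_1(z)=T_1(z)RT_2(w)^{-1}$ by $\Pi_1$ on the left and $Q_2$ on the right gives
\begin{equation}\label{a:inv}
(z-w)\,(T(w)^{-1}Q)_2\,(\Pi T(z))_1=(\Pi T(z))_1\,R\,(T(w)^{-1}Q)_2 .
\end{equation}
Multiply further by $Q_2$ on the left and $\Pi_1$ on the right. It follows that $(\Pi T(z)\Pi)_1$ commutes with $S_2(w)$. Hence Gauss entries with indices $<i$ supercommute with those with indices $\ge i$. This settles all relations between currents with disjoint index sets. The others involve consecutive indices, and by passing to $S$ we may number these from $1$.

Now take $i=2$, and put $\mathbf e=\sum_{b>1}e_{1b}\otimes\sE_{1b}$. Then $\Pi T=g_1(\Pi+\mathbf e)$ and $T^{-1}Q=(Q-\mathbf e)S^{-1}$. Also $\Pi_1Q_2RQ_1=\xi z\,\Pi_1Q_2P$, where $P=\sum s_c\sE_{ac}\otimes\sE_{ca}$ is the graded flip. Multiply \eqref{a:inv} by $Q_2$ on the left and $Q_1$ on the right, and cancel $g_1(z)$:
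\[
(z-w)\,\mathbf e_1(z)S_2(w)=S_2(w)\bigl(\mathbf e_1(z)R-\xi z\,\mathbf e_1(w)P\bigr).
\]
In components, for $b,c,d\ge2$,
\begin{multline}\label{a:eS}
(-1)^{|1b||cd|}(z-w)\,e_{1b}(z)S_{cd}(w)-\rho_{bd}\,S_{cd}(w)e_{1b}(z)\\
=\xi\sigma_{bcd}\,S_{cb}(w)\bigl(\theta_{bd}\,e_{1d}(z)-z\,e_{1d}(w)\bigr).
\end{multline}
Here $S_{22}=g_2$, $S_{2d}=g_2e_{2d}$ and $S_{32}=f_{32}g_2$. Note that $|12||2d|=0$ for the standard parity sequence.

\subsection{Cartan relations and adjacent nodes}

By \eqref{a:RTT} with all indices $1$, the coefficients of $g_1^\pm$ commute. The case $(a,b,c,d)=(1,1,1,2)$ of \eqref{a:RTT} and the case $b=c=d=2$ of \eqref{a:eS} give
\begin{gather}
\rho_{11}\,g_1(z)e_{12}(w)-(z-w)\,e_{12}(w)g_1(z)=\xi_1w\,g_1(z)e_{12}(z),\label{a:g1}\\
(z-w)\,e_{12}(z)g_2(w)=g_2(w)\bigl(\rho_{22}\,e_{12}(z)-\xi_2z\,e_{12}(w)\bigr).\label{a:g2}
\end{gather}
Take the difference over the two signs of $w$ in \eqref{a:g1}, and over those of $z$ in \eqref{a:g2}. This yields \eqref{r:K} for $X^+$, and hence for $X^-$. In particular,
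\begin{equation}\label{a:kappa}
\kappa_1^\pm X_1^+=q_1^{\mp1}X_1^+\kappa_1^\pm,\qquad \kappa_1^+X_1^-=q_1X_1^-\kappa_1^+ .
\end{equation}
The matrix $(c_{a,i,r})_{a,i\in I}$ in \eqref{r:H} is triangular and invertible. So for $j\in I$ and $r\ne0$ there is an even inner derivation $D_{j,r}$ that kills all $g_a^\pm$ and satisfies
\[
D_{j,r}X_i^\pm(w)=\pm\delta_{ij}w^rX_i^\pm(w).
\]

Simplify the cases $(b,c,d)=(2,3,2)$ and $(2,2,3)$ of \eqref{a:eS} by \eqref{a:g2}. They become $[e_{12}(z),f_{32}(w)]=0$ and
\[
\rho_{22}\,e_{12}(z)e_{23}(w)-(z-w)\,e_{23}(w)e_{12}(z)=\xi_2\bigl(z\,e_{12}(w)e_{23}(w)+w\,e_{13}(z)-z\,e_{13}(w)\bigr).
\]
Each term on the right depends on only one of the two signs. Taking differences in both signs gives $[X_1^+(z),X_2^-(w)]=0$ and $\rho_{22}X_1^+(z)X_2^+(w)=(z-w)X_2^+(w)X_1^+(z)$. Under \eqref{eq:j}, these are \eqref{r:mix} and \eqref{r:quad} for adjacent nodes.

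\subsection{Higher Gauss entries and the remaining same-sign relations}

In \eqref{a:eS} take $c=2$, give $w$ the sign $+$, and extract the coefficient of $w^{1+d_2^+}$. For $d=2$ this gives $e_{1b}(z)\kappa_2^+=q_2^{-\delta_{b2}}\kappa_2^+e_{1b}(z)$. The cases $b=2<d$, $(b,d)=(3,3)$ and $(b,d)=(4,3)$ then give
\begin{equation}\label{a:high}
\xi_2e_{1d}(z)=[u_{2d},e_{12}(z)]_{q_2^{-1}},\qquad
[u_{23},e_{13}(z)]_{q_3}=0,\qquad [u_{23},e_{14}(z)]=0 .
\end{equation}
The first identity, applied in every corner, proves part~(b) by induction on the difference of the indices.

In \eqref{a:RTT} take $a=c=1$, $b=2$, $d\in\{2,3\}$, give $z$ the sign $+$, and extract the coefficient of $z^{1+d_1^+}$:
\[
(-1)^{|12||1d|}q_1\,\kappa_1^+u_{12}\,g_1(w)e_{1d}(w)=q_2^{\delta_{2d}}\,g_1(w)e_{1d}(w)\,\kappa_1^+u_{12}.
\]
Take the first coefficient in $w$ and use \eqref{a:kappa}. If node $1$ is odd, the case $d=2$ with sign $+$ gives $u_{12}^2=0$. If node $1$ is even, the cases $d=2$ with sign $-$ and $d=3$ with sign $+$ give
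\[
X^+_{1,0}X^+_{1,-1}=q_1^2X^+_{1,-1}X^+_{1,0},\qquad [u_{13},u_{12}]_{q_1}=0 .
\]

Now substitute $\xi_2u_{13}=[u_{23},u_{12}]_{q_2^{-1}}$. The relations $[u_{13},u_{12}]_{q_1}=0$ and $[u_{23},u_{13}]_{q_3}=0$ become the constant terms of \eqref{r:S3} at an even node $1$ and at an even node $2$. If node $2$ is odd, put $A=u_{12}$, $B=u_{23}$, $C=u_{34}$. Then $B^2=0$, $AC=CA$, and $u_{14}$ is a nonzero multiple of $[[C,B]_q,A]_{q^{-1}}$. So $[u_{23},u_{14}]=0$ reads
\[
ABCB+BABC+CBAB+BCBA-(q+q^{-1})BACB=0,
\]
which is the constant term of \eqref{r:S4}.

Write any of \eqref{r:quad}--\eqref{r:zero} with $i=j$, \eqref{r:S3} or \eqref{r:S4} as $Z=0$, in terms of the $X_i^+$. The series $Z$ is symmetric in the variables attached to each node. Let $L$ be the space of Laurent polynomials $h$ for which $hZ$ has zero constant term. We have just shown that $L$ contains a monomial with the same symmetry, namely $1$ or $(zw)^{-1}$.

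The derivation $D_{j,r}$ multiplies $Z$ by the $r$-th power sum of the variables of node $j$. So $L$ is stable under multiplication by these power sums, which generate all Laurent polynomials with this symmetry. Thus $L$ contains all such polynomials, and the symmetry of $Z$ gives $Z=0$.

\subsection{The mixed relation at one node}

Write $e=e_{12}$, $f=f_{21}$, $u=u_{12}$, $\kappa=\kappa_1^+$ and $\eta=(-1)^{|12|}$. Then $t_{12}=g_1e$, $t_{21}=fg_1$ and $t_{22}=g_2+\eta fg_1e$. The case $(1,2,2,1)$ of \eqref{a:RTT} is
\[
(z-w)[t_{12}(z),t_{21}(w)]=\xi_1z\bigl(t_{22}(w)g_1(z)-t_{22}(z)g_1(w)\bigr).
\]
Give $z$ the sign $+$ and extract the coefficient of $z^{1+d_1^+}$. Since $d_2^+\le d_1^+$ and $f^+$ has no constant term, we obtain
\[
[\kappa u,fg_1]=\xi_1(g_2+\eta fg_1e-c\,g_1)\kappa .
\]
Here all series have argument $w$, and $c$ is the constant term of $\Phi_1^+$.

Exchanging $z$ and $w$ in \eqref{a:g1} and taking the top coefficient in $z$ gives $q_1^{-1}g_1u=ug_1-\xi_1g_1e$. With \eqref{a:kappa}, this shows that $[\kappa u,fg_1]=\bigl([u,f]g_1+\eta\xi_1fg_1e\bigr)\kappa$. Hence $[u,f^\pm(w)]=\xi_1(\Phi_1^\pm(w)-c)$. Therefore the series
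\[
\sum_rZ_r(w)z^{-r}=[X_1^+(z),X_1^-(w)]-\xi_1\delta(z/w)\bigl(\Phi_1^+(w)-\Phi_1^-(w)\bigr)
\]
has $Z_0=0$. The derivation $D_{1,r}$ multiplies this series by $z^r-w^r$, so $Z_r=D_{1,r}Z_0+w^rZ_0=0$ for all $r\neq0$. This is \eqref{r:mix} for $i=j$, and Proposition~\ref{prop:gauss} is proved. \qed

\end{document}
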